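# Infinitely many saddle solutions of every symmetry type for the Choquard equation under Berestycki–Lions conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta u+u=(I_\alpha*F(u))F'(u)$ in $\mathbb R^N$, $N\ge2$, where $F$ is even and satisfies only the Berestycki–Lions conditions. For every closed subgroup of $O(N)$, and every sign character admitting a nonzero equivariant function, we construct equivariant solutions of arbitrarily large energy. If $F$ has one sign, every symmetry class contains a solution of least energy, and solutions of bounded energy are compact modulo translations. This removes the quadratic growth condition and the restriction to Coxeter groups from Xia's existence theorem, and gives infinitely many solutions instead of one.

## 1. Introduction

Let $N\ge2$ and $0<\alpha<N$, and let $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ be the Riesz kernel. We consider

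$$-\Delta u+u=(I_\alpha*F(u))f(u),\qquad u\in H^1(\mathbb R^N),\quad f=F'.\tag{C}$$

Put $p=\frac{N+\alpha}{N}$, and put $p^*=\frac{N+\alpha}{N-2}$ if $N\ge3$. Throughout we assume the Berestycki–Lions conditions of Moroz–Van Schaftingen [MV] and Battaglia–Van Schaftingen [BV]. They are almost necessary for the existence of a nontrivial solution.

**(BL)** $F\in C^1(\mathbb R)$, $F\not\equiv0$, and $F(s)=o(|s|^p)$ as $s\to0$. Moreover:

- if $N\ge3$, then $|sf(s)|\le C(|s|^p+|s|^{p^*})$, and $F(s)=o(|s|^{p^*})$ as $|s|\to\infty$;
- if $N=2$, then $|f(s)|\le C_\theta|s|^{\alpha/2}e^{\theta s^2}$ for every $\theta>0$.

Write $u_t=u(\cdot/t)$ and

$$A(u)=\int|\nabla u|^2,\quad B(u)=\int u^2,\quad Q(u)=\int(I_\alpha*F(u))F(u),\quad E=\tfrac12(A+B-Q).$$

The energy $E$ is $C^1$ on $H^1$ [MV, BV].

A *symmetry type* is a closed subgroup $G\subset O(N)$ together with a continuous homomorphism $\psi:G\to\{\pm1\}$ such that

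$$H_\psi=\{u\in H^1: u(gx)=\psi(g)u(x)\text{ for all }g\in G\}\ne\{0\}.$$

The last condition is automatic for finite $G$. If $\psi$ is onto, the nonzero elements of $H_\psi$ are nonradial and change sign. *Saddle solutions* correspond to a finite reflection (Coxeter) group with $\psi=\det$. Set

$$c_\psi=\inf\Big\{\max_{t>0}E(u_t):u\in H_\psi,\ Q(u)>0\Big\}.$$

By the Pohozaev identity, every nontrivial solution in $H_\psi$ has energy at least $c_\psi>0$ (see Section 2). A *$\psi$-ground state* is a solution in $H_\psi$ with energy $c_\psi$.

### Previous results

- For $F=|s|^q$, Ghimenti and Van Schaftingen [GV] found a least energy solution odd under one reflection, for all $q\in(p,p^*)$. Wang and Xia [XW] treated further reflection groups for $q\ge2$.
- For general even $F$, the best result I know is Xia's [X, Theorem 1.1]. It gives one least energy saddle solution for each finite Coxeter group. It requires $f(s)/s$ to have a finite limit at $0$, and polynomial growth when $N=2$.
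- Decay estimates for pure powers $q<2$ were later obtained in [XZZ]. I have not been able to consult that paper, so I claim no novelty for the existence of a single saddle solution for pure powers.
- Infinitely many solutions are known when the symmetry gives a compact embedding. See Cingolani–Gallo–Tanaka [CGT] for radial solutions under (BL), and [CCS] for pure powers and groups with infinite orbits.
- For other finite groups, Clapp and Salazar [CS] obtain finitely many solutions under conditions on an external potential. Multiplicity for the planar logarithmic kernel is treated in [CCW].

### New results

**Theorem A.** *Let $F$ be even and satisfy (BL), and let $(G,\psi)$ be any symmetry type.*

*(a) Equation (C) has a sequence of solutions $u_k\in H_\psi$ with $E(u_k)\to\infty$.*

*(b) If $F\ge0$ or $F\le0$, there is a $\psi$-ground state.*

*(c) For arbitrary $F$, either there is a $\psi$-ground state, or (C) has a nontrivial solution $w$ with $F(w)\in L^1$, $\int F(w)=0$ and $c_\psi=\ell E(w)$ for an integer $\ell\ge2$.*

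**Theorem B.** *Let $F\ge0$ satisfy (BL). Every sequence of solutions of (C) with bounded energy has a subsequence that converges in $H^1$ after translations.*

**Corollary C.** *Let $F\ge0$ be even and satisfy (BL).*

*(i) Let $G$ be a finite reflection group and $\psi=\det$, and suppose $f(s)\ge-Cs$ for small $s>0$. Then the nodal domains of every $\psi$-ground state are exactly the $|G|$ open chambers.*

*(ii) If $f(s)=O(|s|)$ at $0$, then (C) has a sign-changing solution of least energy among all sign-changing solutions.*

Theorem A allows sublinear $f$, exponential growth in the plane, and groups without reflections. As far as I know, (a) is new even for $N=3$, $\alpha=2$, $F=s^2$ and the icosahedral reflection group, where enlarging the group cannot produce more solutions. Corollary C extends Theorems 1.3 and 1.4 of [X] and needs no monotonicity assumption. All solutions are bounded and lie in $W^{2,s}_{\rm loc}$ for every $s<\infty$. By Schauder theory they are $C^2$ if $f$ is locally Hölder continuous.

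**A limitation.** When $F$ changes sign, existence and multiplicity are unconditional here, but minimality is obtained only in the form (c). Theorem 1.1 of [X] states minimality without a sign condition. However, in the proof of Proposition 4.1 of its arXiv version, the energy gain is a multiple of $R^{\alpha-N}(\int F(U))^2$ for a solution $U$. This gain is then treated as strictly positive, although $\int F(U)\ne0$ is not proved. Solutions with $\int F=0$ therefore obstruct that argument too. I do not know whether the second alternative in (c) occurs.

**Method.** We add a weak confining potential and show that exact solutions cannot split as it is removed. Separated bumps would attract each other with a force of order $R^{\alpha-N-1}$, while the stress between them is only $O(R^{-N-1})$.

Approximation combined with a local Pohozaev identity is an idea of Cerami, Devillanova and Solimini [CDS]. The long-range attraction was exploited, for test functions, in [GV]. Our multiplier is of Morawetz type. The use of dilations and of truncation at a zero of $f$ goes back to [BeL].

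## 2. Preliminaries

Let $\|u\|^2=A(u)+B(u)$ and

$$r=\frac2p=\frac{2N}{N+\alpha},\qquad r'=\frac{2N}{N-\alpha},\qquad \kappa=\frac N{r'}=\frac{N-\alpha}2,\qquad \nu=2+\frac2N .$$

Let $2^*=2N/(N-2)$, with $2^*=\infty$ if $N=2$. We have $\|I_\alpha\|_{L^{r'}(|x|>R)}=CR^{-\kappa}$ and

$$\|I_\alpha*g\|_{r'}\le C\|g\|_r,\qquad \|I_\alpha*g\|_\infty\le C\|g\|_r^{\frac{2\alpha}{N+\alpha}}\|g\|_\infty^{\frac{N-\alpha}{N+\alpha}}.\tag{2.1}$$

The first inequality is the Hardy–Littlewood–Sobolev inequality [LL]. The second follows by splitting the kernel at the optimal radius. Also, $D(g):=\int(I_\alpha*g)g>0$ for $0\neq g\in L^r$. Thus $Q(u)>0$ if and only if $F(u)\not\equiv0$.

**Lemma 2.1.** *Let $\|u\|\le M$ and $\eta>0$. Then*

$$\|F(u)\|_r^r+\|f(u)u\|_r^r\le C_M\big((N-2)A(u)+B(u)\big),\tag{2.2}$$

$$\|F(u)\|_r^r\le\eta+C_{M,\eta}\|u\|_\nu^\nu,\qquad \|f(u)\varphi\|_r\le C_M\|\varphi\|.\tag{2.3}$$

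*In particular $Q$ is Lipschitz on bounded sets. If $u_n$ is bounded in $H^1$ and $u_n\to u$ in $L^2$, then $F(u_n)\to F(u)$ in $L^r$.*

*Proof.* Let $\Phi(s)=s^2+|s|^{2^*}$ if $N\ge3$, and $\Phi(s)=e^{s^2/M^2}-1$ if $N=2$. Then $\int\Phi(u)\le C_M((N-2)A+B)$. For $N\ge3$ this is Sobolev's inequality. For $N=2$ it is the inequality $\int(e^{v^2}-1)\le C\int v^2$ for $\|\nabla v\|_2\le1$ [AT].

By (BL),

$$|sf(s)|^r+|F(s)|^r\le C\Phi(s),\qquad |F(s)|^r\le\eta\Phi(s)+C_\eta|s|^\nu .$$

This proves (2.2) and the first part of (2.3). The second part follows from the Hölder and Sobolev inequalities, using $|f|^{4/\alpha}\le C\Phi$ when $N=2$.

For the last claim, interpolation gives $u_n\to u$ in $L^\nu$. Along subsequences, apply dominated convergence to $\big(|F(u_n)-F(u)|^r-2^r\eta(\Phi(u_n)+\Phi(u))\big)_+$, and then let $\eta\to0$. ∎

Fix $0<\beta<\min\{1,\alpha\}$. For $0\le\varepsilon\le1$ put

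$$W(u)=\int|x|^\beta u^2,\qquad \|u\|_\varepsilon^2=\|u\|^2+\varepsilon W(u),\qquad E_\varepsilon=E+\tfrac\varepsilon2W,$$

where $\varepsilon W=0$ if $\varepsilon=0$. We consider weak solutions, with $\|u\|_\varepsilon<\infty$, of

$$-\Delta u+(a+\varepsilon|x|^\beta)u=Vf(u),\qquad V=I_\alpha*\rho,\quad\rho=F(u),\tag{2.4}$$

where $a\in\mathbb R$. For $a=1$ we call this equation $(\mathrm C_\varepsilon)$.

**Lemma 2.2.** *If $u$ solves (2.4) with $|a|\le M$ and $\|u\|_\varepsilon\le M$, then $\|u\|_\infty+\|V\|_\infty\le C_M$. Hence $u\in W^{2,s}_{\rm loc}\cap C^1$ for all $s<\infty$, and $-\Delta|u|\le C_M$.*

*Proof.* Kato's inequality gives $-\Delta|u|\le M|u|+|Vf(u)|$. By (2.1) and elliptic regularity, it suffices to bound $u$.

Let $N=2$. Then $F(u)$ is bounded in each $L^s$ with $r\le s<\infty$, so $V$ is bounded. Also $f(u)$ is bounded in $L^{4/\alpha}$, and $4/\alpha>2$. The local estimate for subsolutions [GT, Theorem 8.17] bounds $u$.

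Let $N\ge3$. We use De Giorgi's iteration. For $k\ge1$ put $Y(k)=\int_{|u|>k}|u|^{2^*}\le C_M$. Let $\omega(k)$ denote nonincreasing functions that tend to $0$ and are independent of $u,a,\varepsilon$.

By (BL), $|F(s)|\le\omega(k)\max\{|s|,k\}^{p^*}$. Split $V=V_1+V_2$, with $V_1=I_\alpha*(\rho1_{|u|>k})$. By (2.1),

$$\|V_1\|_{r'}\le\omega(k)Y(k)^{1/r},\qquad\|V_2\|_\infty\le\omega(k)k^{2^*-p^*}.$$

Test the equation with $\varphi=\operatorname{sgn}(u)(|u|-k)_+$. Since $rp^*=2^*$ and $2/r>1$,

$$A(\varphi)\le\int_{|u|>k}\big(Mu^2+C|V||u|^{p^*}\big)\le\omega(k)Y(k).$$

For $h>k$, Sobolev's inequality now gives

$$Y(h)\le\Big(\frac h{h-k}\Big)^{2^*}\omega(k)\,Y(k)^{N/(N-2)}.$$

So $Y_j=Y(K(2-2^{-j}))$ satisfies $Y_{j+1}\le\omega(K)2^{2^*j}Y_j^{N/(N-2)}$ and $Y_0\le C_M$. For $K$ large in terms of $M$, this forces $Y_j\to0$. Hence $|u|\le2K$. ∎

**Lemma 2.3.** *Let $u$ solve (2.4), and let $\xi$ be a smooth vector field with $D\xi$ bounded and $\xi(0)=0$. Put*

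$$\Gamma(x,y)=I_\alpha(x-y)\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}.$$

*Then*

$$\begin{aligned}&\varepsilon\beta\int|x|^{\beta-2}(x\cdot\xi)u^2+(N-\alpha)\iint\Gamma(x,y)\rho(x)\rho(y)\\&\qquad=\int 2\nabla u\cdot D\xi\,\nabla u-\operatorname{div}\xi\,\big(|\nabla u|^2+(a+\varepsilon|x|^\beta)u^2-2V\rho\big).\end{aligned}\tag{2.5}$$

*Proof.* First let $\xi$ have compact support. Multiply (2.4) by $2\xi\cdot\nabla u$ and integrate the local terms by parts, as Lemma 2.2 permits.

For the nonlocal term let $I^\delta(z)=A_\alpha(|z|^2+\delta^2)^{(\alpha-N)/2}$ and $V^\delta=I^\delta*\rho$. Integration by parts and symmetrization give

$$2\int V^\delta\xi\cdot\nabla\rho=-2\int V^\delta\rho\operatorname{div}\xi-\iint(\xi(x)-\xi(y))\cdot\nabla I^\delta(x-y)\rho(x)\rho(y).$$

The last kernel is bounded by $CI_\alpha(x-y)$ and tends to $-(N-\alpha)\Gamma$ as $\delta\to0$. Dominated convergence gives (2.5).

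For general $\xi$, use $\zeta(x/R)\xi(x)$ with a smooth cutoff $\zeta$. These fields are uniformly Lipschitz, so dominated convergence applies again as $R\to\infty$. ∎

Taking $\xi=x$ gives the Pohozaev identity

$$P_\varepsilon(u)=N(1-a)B(u),\qquad P_\varepsilon:=(N-2)A+NB+(N+\beta)\varepsilon W-(N+\alpha)Q.\tag{2.6}$$

Whenever $P_\varepsilon(v)=0$, we have

$$2(N+\alpha)E_\varepsilon(v)=(\alpha+2)A(v)+\alpha B(v)+(\alpha-\beta)\varepsilon W(v).\tag{2.7}$$

**Lemma 2.4.** *For each $c>0$ there are $M,\delta>0$, independent of $\varepsilon\in[0,1]$, with the following property. If $v\neq0$, $P_\varepsilon(v)=0$ and $E_\varepsilon(v)\le c$, then $\|v\|_\varepsilon\le M$, $\|v\|_\nu\ge\delta$ and $B(v)\ge\delta$.*

*Proof.* The upper bound follows from (2.7). By (2.2), the number $Z=(N-2)A(v)+B(v)$ satisfies $Z\le(N+\alpha)Q(v)\le CZ^p$. So $Z$ and $Q(v)$ are bounded below. Then (2.3) bounds $\|v\|_\nu$ below, and interpolation bounds $B(v)$ below. ∎

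If $Q(u)>0$, then $2t\frac d{dt}E_\varepsilon(u_t)=P_\varepsilon(u_t)$, and

$$t^{-N-\alpha}P_\varepsilon(u_t)=(N-2)At^{-2-\alpha}+NBt^{-\alpha}+(N+\beta)\varepsilon Wt^{\beta-\alpha}-(N+\alpha)Q .$$

The right side has negative derivative and exactly one zero $t(u)$. By the implicit function theorem,

$$J_\varepsilon(u):=\max_{t>0}E_\varepsilon(u_t)=E_\varepsilon(u_{t(u)})$$

and $t(u)$ are smooth functions of $(A,B,\varepsilon W,Q)$. Moreover,

$$J_\varepsilon'(u)\varphi=E_\varepsilon'(u_{t(u)})\varphi_{t(u)}.\tag{2.8}$$

Put $J_\varepsilon=\infty$ where $Q=0$. Then $c_\psi=\inf_{H_\psi}J_0$, which is positive by Lemma 2.4 and (2.7). Every nontrivial solution $w$ of (C) has $Q(w)>0$, $t(w)=1$ and $E(w)=J_0(w)>0$.

**Lemma 2.5.** *Let $\Lambda>1$ and $\delta>0$. There is a Lipschitz function $\theta\in H_\psi$, compactly supported in $\mathcal A=\{1<|x|<\Lambda\}$, such that $|\theta|\le1$, and $|\theta|=1$ on $\mathcal A$ outside a set of measure at most $\delta|\mathcal A|$.*

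*Proof.* Convolve a nonzero element of $H_\psi$ with a Gaussian. The result $h$ is equivariant, real analytic and nonzero, so $h\ne0$ almost everywhere. Multiply $\max\{-1,\min\{1,Lh\}\}$, with $L$ large, by a suitable radial cutoff. ∎

## 3. Solutions cannot split

This section uses neither symmetry nor evenness.

**Proposition 3.1.** *Let $\varepsilon_n\in[0,1]$ tend to $0$, and let $u_n\ne0$ solve $(\mathrm C_{\varepsilon_n})$ with $E_{\varepsilon_n}(u_n)$ bounded. Along a subsequence there are nontrivial solutions $w^1,\dots,w^\ell$ of (C), with $\ell\ge1$ and $F(w^i)\in L^1$, and points $z_n^i$ with $|z_n^i-z_n^j|\to\infty$ for $i\neq j$, such that*

$$\Big\|u_n-\sum_iw^i(\cdot-z_n^i)\Big\|\to0,\qquad E_{\varepsilon_n}(u_n)\to\sum_iE(w^i).$$

*If the numbers $q_i=\int F(w^i)$ are all positive or all negative, then $\ell=1$.*

*Proof.* By (2.6) and Lemma 2.4, $\|u_n\|_{\varepsilon_n}\le M$ and $\|u_n\|_\infty$ is bounded below. Lemma 2.2 applies uniformly in $n$. We pass to subsequences freely.

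**Step 1: profiles.** Suppose $|u_n(z_n)|\ge\delta>0$. Since $-\Delta|u_n|\le C$, the mean value inequality bounds $\int_{B_1(z_n)}u_n^2$ below. Hence $\varepsilon_n|z_n|^\beta$ is bounded, and we may assume that it tends to some $\lambda\ge0$. Then $\varepsilon_n|x+z_n|^\beta\to\lambda$ locally uniformly.

By elliptic estimates, $u_n(\cdot+z_n)\to w\ne0$ in $C^1_{\rm loc}$ and weakly in $H^1$. Also $F(u_n(\cdot+z_n))\rightharpoonup F(w)$ in $L^r$, so the Riesz potentials converge weakly in $L^{r'}$. Thus

$$-\Delta w+(1+\lambda)w=(I_\alpha*F(w))f(w).$$

Testing with $w$ and using (2.2) gives $\|w\|^2\le C_M\|w\|^{2p}$. So $\|w\|\ge\delta_0$, where $\delta_0>0$ does not depend on $\delta$.

Select such sequences $z_n^1,z_n^2,\dots$, with mutual distances tending to infinity, for as long as possible. Call the corresponding limits $w^i$ and $\lambda_i$. Since $\sum\|w^i\|^2\le M^2$, the process stops at some $\ell\ge1$. With $d_n(x)=\min_i|x-z_n^i|$, we then have

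$$\lim_{R\to\infty}\limsup_{n\to\infty}\sup_{d_n>R}|u_n|=0.\tag{3.1}$$

**Step 2: uniform decay.** Drop the index $n$ and put

$$T(R)=\int_{d>R}\big(|\nabla u|^2+u^2\big),\qquad m(R)=\int_{d\le R}|\rho| .$$

We claim that, for all large $n$ and all $R\ge1$,

$$T(R)+\int_{d>R}\big(|\rho|^r+|V\rho|\big)\le CR^{-N},\qquad\int_{d>R}|\rho|\le CR^{-\alpha},\qquad\|\rho\|_1\le C.\tag{3.2}$$

Let $\eta\in(0,1)$. By (3.1) and $F(s)=o(|s|^p)$, there is $R_0\ge1/\eta$ such that $|\rho|\le\eta|u|^p$ on $\{d>R_0\}$ for large $n$. Until $\eta$ is fixed, constants are independent of $\eta$, $R_0$ and $n$. For $R\ge R_0$,

$$\begin{gathered}\|\rho\|_{L^r(d>R)}\le\eta T(R)^{1/r},\qquad m(4R)-m(R)\le C\eta R^\kappa T(R)^{1/r},\\ \|V\|_{L^{r'}(d>2R)}\le CR^{-\kappa}m(R)+C\eta T(R)^{1/r}.\end{gathered}\tag{3.3}$$

The second estimate is Hölder's inequality. For the third, apply Minkowski's inequality to $I_\alpha*(\rho1_{d\le R})$ and (2.1) to the remainder.

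Test the equation with $\zeta^2u$, where $\zeta=\min\{1,(d/(2R)-1)_+\}$. Since $u$ is uniformly bounded, $|f(u)u|\le C|u|^p$. Using also $T\le M^2$ and $2/r>1$, we obtain

$$\begin{aligned}T(4R)&\le R^{-2}T(R)+C\|V\|_{L^{r'}(d>2R)}T(R)^{1/r}\\&\le C\eta T(R)+CR^{-\kappa}m(R)T(R)^{1/r}.\end{aligned}$$

For small $\eta$, Young's inequality gives

$$T(4R)\le\tfrac12\,4^{-N}T(R)+C\big(R^{-\kappa}m(R)\big)^{r'}.$$

Set $\tau_j=4^{jN}T(4^jR_0)$ and $\mu_j=R_0^{-\kappa}m(4^jR_0)$. Since $\kappa r'=N$ and $N/r-\kappa=\alpha$,

$$\tau_{j+1}\le\tfrac12\tau_j+C_1\mu_j^{r'},\qquad\mu_{j+1}\le\mu_j+C_2\eta4^{-j\alpha}\tau_j^{1/r}.$$

Also $\tau_0\le M^2$, and $\mu_0\le C_3$ by Hölder's inequality.

Let $\bar\tau=\max\{M^2,2C_1(C_3+1)^{r'}\}$. Fix $\eta$ so small that, in addition, $C_2\eta\bar\tau^{1/r}\sum_{j\ge0}4^{-j\alpha}\le1$. By induction, $\tau_j\le\bar\tau$ and $\mu_j\le C_3+1$ for all $j$. Together with (3.3), this proves (3.2).

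By Fatou's lemma, $F(w^i)\in L^1$. The local $C^1$ convergence and (3.2) give the asserted decomposition in $H^1$.

**Step 3: the force across an empty slab.** Suppose we are given unit vectors $e_n$ and real intervals of lengths $D_n\to\infty$. The numbers $0$ and $z_n^i\cdot e_n$ cut the $n$th interval into at most $\ell+2$ pieces. Put $R_n=D_n/(5\ell+10)$. After reflecting both $e_n$ and the interval if necessary, the interval contains a subinterval

$$(s_n-2R_n,\ s_n+3R_n)\subset(0,\infty)$$

that contains none of the numbers $z_n^i\cdot e_n$.

Drop $n$ again. Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Apply (2.5) with

$$\xi(x)=\chi\Big(\frac{x\cdot e-s}R\Big)e .$$

Here $x\cdot\xi\ge0$, $\operatorname{div}\xi\ge0$ and $|D\xi|\le C/R$, and $D\xi$ is supported in $\{d\ge2R\}$. On the right of (2.5), discard the nonpositive term containing $(1+\varepsilon|x|^\beta)u^2$. Then (3.2) gives

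$$\varepsilon\beta\int|x|^{\beta-2}(x\cdot\xi)u^2+(N-\alpha)\iint\Gamma\rho\rho\le CR^{-N-1}.\tag{3.4}$$

We always have $0\le\Gamma\le CR^{-1}I_\alpha(x-y)$. By (2.1) and (3.2), the region where $d(x),d(y)>R$ therefore contributes $O(R^{-N-\alpha-1})$ to the double integral.

If $d(x)\le R$, then $\xi$ is constant on $B_R(x)$. Hence $\Gamma(x,y)\le CR^{\alpha-N-1}$ for all $y$. The same holds with $x$ and $y$ interchanged. Using (3.2) once more, we obtain for $1\le L\le R$

$$\Big|\iint\Gamma\rho\rho\Big|\le CR^{\alpha-N-1},\qquad\Big|\iint\Gamma\rho\rho-\iint_{d(x),d(y)\le L}\Gamma\rho\rho\Big|\le CR^{\alpha-N-1}L^{-\alpha}.\tag{3.5}$$

**Step 4: each $\lambda_i$ is zero.** Suppose $\lambda_i>0$. Then $D_n=|z_n^i|\to\infty$. Apply Step 3 with $e_n=z_n^i/D_n$ and the interval $(0,D_n)$; no reflection is needed.

On $B_1(z_n^i)$ we have $\xi=e_n$, so the first term of (3.4) is at least $c\,\varepsilon_nD_n^{\beta-1}$. By (3.4) and (3.5), $\varepsilon_nD_n^\beta\le CD_n^{\alpha-N}\to0$, a contradiction. So each $w^i$ solves (C).

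We next record a splitting property. For any set $\mathcal I$ of indices,

$$\Big\|v_n-\sum_{i\in\mathcal I}w^i(\cdot-z_n^i)\Big\|\to0\quad\Longrightarrow\quad(A,B,Q)(v_n)\to\sum_{i\in\mathcal I}(A,B,Q)(w^i).\tag{3.6}$$

For sums of diverging translates of compactly supported functions this is immediate. The general case follows by density, since $A$, $B$ and $Q$ are Lipschitz on bounded sets.

Now $P_{\varepsilon_n}(u_n)=0=P_0(w^i)$, so (3.6) gives $\varepsilon_nW(u_n)\to0$. The convergence of the energies follows.

**Step 5: there is one profile if the $q_i$ have the same strict sign.** Suppose $\ell\ge2$. Relabel so that $D_n=|z_n^1-z_n^2|$ is the largest distance between centres. Apply Step 3 with $e_n=(z_n^1-z_n^2)/D_n$ and the interval between $z_n^2\cdot e_n$ and $z_n^1\cdot e_n$.

The slab divides the indices into two nonempty sets: $\mathcal I_+$, where $\xi=e_n$ near the centre, and $\mathcal I_-$, where $\xi=0$ near the centre. We may assume that these sets do not depend on $n$, that $e_n\to e$, and that $(z_n^i-z_n^j)/R_n\to y_{ij}$.

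Fix $L$. On $B_L(z_n^i)\times B_L(z_n^j)$, the kernel $\Gamma$ vanishes for large $n$ if $i$ and $j$ are on the same side. If $i\in\mathcal I_+$ and $j\in\mathcal I_-$, then $e\cdot y_{ij}\ge5$, and uniformly on this product

$$R_n^{N+1-\alpha}\Gamma\to\gamma_{ij}:=I_\alpha(y_{ij})\frac{e\cdot y_{ij}}{|y_{ij}|^2}>0 .$$

Let $n\to\infty$ and then $L\to\infty$ in (3.5). This gives

$$R_n^{N+1-\alpha}\iint\Gamma\rho_n\rho_n\to2\sum_{i\in\mathcal I_+,\,j\in\mathcal I_-}\gamma_{ij}q_iq_j>0 .$$

But by (3.4) the left side is at most $CR_n^{-\alpha}\to0$. This is a contradiction. ∎

**Proof of Theorem B.** We may assume that the solutions are nontrivial. Apply Proposition 3.1 with $\varepsilon_n=0$. Since $F\ge0$ and $Q(w^i)>0$, every $q_i$ is positive. Hence $\ell=1$. ∎

## 4. The confined problem

From now on $F$ is even. The Hilbert space $X=\{u\in H^1:W(u)<\infty\}$ embeds compactly in $L^2$. Let

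$$X_\psi=X\cap H_\psi,\qquad S=\{u\in X_\psi:B(u)=1\}.$$

All our functionals are invariant under the orthogonal action $u\mapsto\psi(g)\,u\circ g^{-1}$. By the principle of symmetric criticality, their critical points in $X_\psi$ or $H_\psi$ are critical in $X$ or $H^1$, respectively.

The genus of a compact symmetric set is the least $K$ for which it admits an odd continuous map into $\mathbb R^K\setminus\{0\}$. For $0<\varepsilon\le1$ define

$$b_k(\varepsilon)=\inf\Big\{\sup_{\mathcal K}J_\varepsilon:\ \mathcal K\subset S\text{ compact, symmetric, of genus}\ge k\Big\}.$$

This is nondecreasing in both $k$ and $\varepsilon$. Let $b_k=\lim_{\varepsilon\downarrow0}b_k(\varepsilon)$.

**Proposition 4.1.** *Each $b_k(\varepsilon)$ is finite and is the energy $E_\varepsilon$ of a nontrivial solution of $(\mathrm C_\varepsilon)$ in $X_\psi$. Moreover, $b_1=c_\psi$ and $b_k\to\infty$.*

*Proof.* **Finiteness.** Choose $s_0>0$ with $F(s_0)\ne0$. Take $k$ disjointly supported dilates of a nonzero function from Lemma 2.5. In their span, the sphere $\{\|u\|_\infty=s_0\}$ has genus $k$, and $Q>0$ on it. The odd continuous map $u\mapsto u_{B(u)^{-1/N}}$ sends it to a compact subset of $S\cap\{Q>0\}$ of genus at least $k$.

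**The Palais–Smale condition.** Fix $\varepsilon>0$. Let $u_n$ be a Palais–Smale sequence for $J_\varepsilon|_S$ at a finite level. Put $t_n=t(u_n)$ and $v_n=(u_n)_{t_n}$. By Lemma 2.4, $v_n$ is bounded in $X$, and $t_n^N=B(v_n)$ is bounded above and away from zero. By (2.8) there are real numbers $\lambda_n$ with

$$E_\varepsilon'(v_n)-\lambda_n\langle v_n,\cdot\rangle_{L^2}\to0\quad\text{in }X_\psi^*.$$

Testing with $v_n$ shows that $\lambda_n$ is bounded.

Along a subsequence, $v_n\to v$ weakly in $X$, strongly in $L^2$ and almost everywhere. By Lemma 2.1, $I_\alpha*F(v_n)$ converges strongly in $L^{r'}$. The functions $f(v_n)(v_n-v)$ are bounded in $L^r$ and tend to $0$ almost everywhere, hence weakly. Testing with $v_n-v$ therefore gives $v_n\to v$ in $X$. So $u_n$ has a convergent subsequence.

**Critical points.** For $u\in S$, the equation $P_\varepsilon(u_{t(u)})=0$ and (2.7) give

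$$J_\varepsilon(u)\ge c\,t(u)^N\ge c'Q(u)^{-N/\alpha}.$$

Let $h$ be smooth and nondecreasing, equal to the identity up to $b_k(\varepsilon)+1$, and constant near $+\infty$. Then $h\circ J_\varepsilon$ is an even $C^1$ functional on all of $S$, bounded below.

We use the Lusternik–Schnirelmann theorem [Sz]. For such a functional on a closed symmetric $C^1$ submanifold not containing $0$, the first $k$ genus minimax values are critical, provided the Palais–Smale condition holds at those values. So $J_\varepsilon|_S$ has a critical point $u$ at level $b_k(\varepsilon)$.

By (2.8), $v=u_{t(u)}$ solves (2.4) for some $a\in\mathbb R$. Since $P_\varepsilon(v)=0$, identity (2.6) forces $a=1$.

**The first level.** By dilation invariance, $b_1(\varepsilon)=\inf_{X_\psi}J_\varepsilon$. On $X_\psi\cap\{Q>0\}$ we have $J_\varepsilon\downarrow J_0$. Also $X_\psi$ is dense in $H_\psi$, and $J_0$ is continuous on the open set $\{Q>0\}$. Hence $b_1=c_\psi$.

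**Divergence of the levels.** Fix $c$, take $M,\delta$ from Lemma 2.4, and let

$$\Sigma=\{v\in H^1:\|v\|\le M,\ \|v\|_\nu\ge\delta\}.$$

We construct an odd continuous map $\Sigma\to\mathbb R^K\setminus\{0\}$, with $K$ depending only on $c$.

Tile $\mathbb R^N$ by cubes of side $l$, indexed by $j=1,2,\dots$. Let $a_j(v)$ be the mean of $v$ on the $j$th cube, and let $\bar v$ be the corresponding step function. By Poincaré's inequality, $\|v-\bar v\|_2\le CMl$. For a fixed $\nu_1\in(\nu,2^*)$, we have $\|v-\bar v\|_{\nu_1}\le CM$. By interpolation we can fix $l$ so that $\|\bar v\|_\nu\ge\delta/2$ on $\Sigma$.

Since $\|\bar v\|_2\le M$, there is $\eta>0$ with $\sup_j|a_j(v)|>\eta$ for all $v\in\Sigma$. At most $K=\lceil M^2l^{-N}\eta^{-2}\rceil$ indices satisfy $|a_j(v)|>\eta$. The map

$$v\mapsto\sum_j\operatorname{sgn}(a_j(v))\,(|a_j(v)|-\eta)_+\,(1,j,\dots,j^{K-1})$$

is odd. It is continuous because the sum is locally finite. It never vanishes on $\Sigma$, because any $K$ of these Vandermonde vectors are linearly independent.

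For every $\varepsilon$, the odd continuous map $u\mapsto u_{t(u)}$ sends $S\cap\{J_\varepsilon\le c\}$ into $\Sigma$. Therefore $b_k(\varepsilon)\ge c$ for all $k>K$ and all $\varepsilon$. ∎

## 5. Removing the confinement

**Lemma 5.1.** *In Proposition 3.1, if $u_n\in H_\psi$ and $\ell=1$, then a translate of $w^1$ belongs to $H_\psi$.*

*Proof.* For some $L$ and all large $n$, the ball $B_L(z_n^1)$ carries more than half of $\int u_n^2$. So does $B_L(gz_n^1)$, for every $g\in G$. These balls must intersect, so $|gz_n^1-z_n^1|\le2L$.

The Haar average $\bar z_n=\int_Ggz_n^1\,dg$ is thus fixed by $G$ and lies within $2L$ of $z_n^1$. The functions $u_n(\cdot+\bar z_n)$ belong to $H_\psi$, and a subsequence converges to a translate of $w^1$. ∎

**Proof of Theorem A(b), and of A(a) when $F$ has one sign.** Fix $k$ and let $\varepsilon_n\downarrow0$. Apply Proposition 3.1 to solutions at the levels $b_k(\varepsilon_n)$. All $q_i$ have the same strict sign, so $\ell=1$. Lemma 5.1 gives a solution of (C) in $H_\psi$ with energy $b_k$. Finally, $b_1=c_\psi$ and $b_k\to\infty$. ∎

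**Proof of Theorem A(c).** Apply Proposition 3.1 to solutions $u_n$ at the levels $b_1(\varepsilon_n)$. Then $c_\psi=\sum_iE(w^i)$. If $\ell=1$, Lemma 5.1 gives a $\psi$-ground state. Suppose $\ell\ge2$.

Along a subsequence, $\operatorname{dist}(z_n^i,Gz_n^1)$ is bounded for $i$ in a set $\mathcal I\ni1$, and tends to infinity for the other indices. Suppose that there are other indices. Put

$$L_n=\tfrac13\min_{i\notin\mathcal I}\operatorname{dist}(z_n^i,Gz_n^1),\qquad v_n=\min\Big\{1,\Big(2-\frac{\operatorname{dist}(x,Gz_n^1)}{L_n}\Big)_+\Big\}\,u_n .$$

Then $v_n\in H_\psi$, and $v_n$ satisfies the hypothesis of (3.6). Each $E(w^i_t)$ is maximal at $t=1$. Hence

$$c_\psi\le\lim J_0(v_n)=\sum_{i\in\mathcal I}E(w^i)<c_\psi,$$

which is impossible.

So for each $i$ we may write $z_n^i=g_nz_n^1+a_n$, with $g_n\to g$ in $G$ and $a_n\to a$. Equivariance gives $w^i(x)=\psi(g)w^1(g^{-1}(x+a))$. Since $F$ is even, all profiles have the same energy and the same value of $q_i$. By Proposition 3.1, this value is zero. Take $w=w^1$. ∎

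## 6. Sign-changing nonlinearities

It remains to prove Theorem A(a) when $F$ takes both signs. We first show that sufficiently small nonlinearities always have $\psi$-ground states.

**Lemma 6.1.** *Let $F_n$ be even, satisfy (BL), and be constant on $[\sigma,\infty)$, with $\sigma$ independent of $n$. Suppose that $K_n:=\sup_{s>0}|F_n(s)|/s^p\to0$. Then, for large $n$, the equation with $F_n$ has a $\psi$-ground state, and its energy tends to infinity.*

*Proof.* We write $Q_n$, $J_{0,n}$ and $c_{\psi,n}$ for the objects associated with $F_n$. Let

$$\Theta_n=\sup\{Q_n(u)/B(u)^p:0\ne u\in L^2\}.$$

By (2.1), and by testing with multiples of $1_{B_1}$, we have $cK_n^2\le\Theta_n\le CK_n^2$. Define $m_n\to\infty$ by $\Theta_nm_n^p=m_n/p$. Dropping the gradient term and using $N+\alpha=Np$ gives

$$J_{0,n}(u)\ge\max_{m>0}\tfrac12(m-\Theta_nm^p)=\tfrac12\Big(1-\frac1p\Big)m_n=:\gamma_n .$$

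So every nontrivial solution has energy at least $\gamma_n\to\infty$. By Theorem A(c), it suffices to prove $c_{\psi,n}<2\gamma_n$ for large $n$. Let $\delta>0$ be small, and put $\Lambda=1+\delta$.

**A radial step function.** Choose $0\le u\in L^2\setminus\{0\}$ with $Q_n(u)\ge(1-\delta)\Theta_nB(u)^p$. Let $u^{(\pm)}=u1_{\{\pm F_n(u)>0\}}$. Then

$$Q_n(u)\le Q_n(u^{(+)})+Q_n(u^{(-)}),\qquad B(u)^p\ge B(u^{(+)})^p+B(u^{(-)})^p .$$

So a nonzero one of $u^{(\pm)}$ satisfies the same inequality as $u$. Replacing $F_n$ by $-F_n$ if necessary, and dilating, we may assume $F_n(u)\ge0$ and $B(u)=m_n$.

Let $\bar F(s)=\max_{[0,s]}F_n$, and let $u^*$ be the symmetric decreasing rearrangement of $u$. Since $\bar F$ is nondecreasing, the Riesz rearrangement inequality [LL] gives $D(\bar F(u^*))\ge D(\bar F(u))\ge Q_n(u)$.

For $j\in\mathbb Z$, let $h_j$ be the value of $u^*$ at radius $\Lambda^{j+1}$. Choose $0\le s_j\le\min\{\sigma,h_j\}$ with $F_n(s_j)=\bar F(h_j)$. Put $v=s_j$ on $\{\Lambda^j\le|x|<\Lambda^{j+1}\}$. Then

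$$0\le v\le\min\{\sigma,u^*\},\qquad F_n(v(x))\ge\bar F(u^*(\Lambda x))\ge0 .$$

Hence $B(v)\le m_n$ and $Q_n(v)\ge\Lambda^{-N-\alpha}(1-\delta)m_n/p$.

**An equivariant test function.** Take $\theta$ from Lemma 2.5; it does not depend on $n$. Set

$$\varphi(x)=\sum_{j\ge0}s_j\theta(\Lambda^{-j}x).$$

This function is equivariant and locally Lipschitz. It satisfies $|\varphi|\le v$ and $|\nabla\varphi|\le C_\delta v|x|^{-1}1_{|x|\ge1}$. For every $L\ge1$,

$$A(\varphi)\le C_\delta(\sigma^2L^N+L^{-2}m_n).$$

So $\varphi\in H_\psi$, $B(\varphi)\le m_n$, and $A(\varphi)=o(m_n)$ as $n\to\infty$.

On $\Omega=\{|\varphi|\ne v\}$ we have $\int_\Omega v^2\le\sigma^2|B_1|+\delta m_n\le2\delta m_n$ for large $n$. Since $F_n$ is even,

$$\|F_n(\varphi)-F_n(v)\|_r\le2K_n(2\delta m_n)^{1/r}.$$

Both $F_n(\varphi)$ and $F_n(v)$ have $L^r$ norm at most $K_nm_n^{1/r}$, and $K_n^2m_n^p\le Cm_n$. By (2.1), $Q_n(\varphi)\ge(1-C\delta^{1/r})m_n/p$, with $C$ independent of $n$ and $\delta$. Therefore

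$$\limsup_{n\to\infty}\frac{2c_{\psi,n}}{m_n}\le\max_{t>0}\Big(t^N-\frac{1-C\delta^{1/r}}p\,t^{Np}\Big).$$

The right side tends to $1-1/p$ as $\delta\to0$. Hence $c_{\psi,n}/\gamma_n\to1$. ∎

**Proof of Theorem A(a) when $F$ changes sign.** Suppose that $\sigma>0$, $f(\sigma)=0$ and $F(\sigma)\neq0$. Then $F_\sigma(s)=F(\min\{|s|,\sigma\})$ is even and satisfies (BL). If $u$ solves the equation with $F_\sigma$, testing with $\operatorname{sgn}(u)(|u|-\sigma)_+$ shows that $|u|\le\sigma$. So $u$ solves (C), with the same energy.

Let $s_*=\inf\{s>0:F(s)\ne0\}$. There are two cases.

*Case 1: $F$ has one sign on $[0,s_1]$ for some $s_1>s_*$.* Replacing $F$ by $-F$ does not change (C), so assume $F\ge0$ there. Let $s_2=\inf\{s>0:F(s)<0\}\in[s_1,\infty)$. On $[0,s_2]$, the function $F$ is nonnegative, is not identically zero, and vanishes at both ends. Let $\sigma$ be a maximum point. Then $f(\sigma)=0$ and $F_\sigma\ge0$, so Section 5 applies to $F_\sigma$.

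*Case 2: $F$ takes both signs in every interval $(s_*,s_1)$.* Then $F$ has zeros $t_n>s_*$ with $t_n\downarrow s_*$. Let $\sigma_n$ maximize $|F|$ on $[0,t_n]$. Then $F(\sigma_n)\ne0$ and $f(\sigma_n)=0$. Moreover,

$$\sup_{s>0}\frac{|F_{\sigma_n}(s)|}{s^p}\le\sup_{0<s\le t_n}\frac{|F(s)|}{s^p}\to0 .$$

The limit follows from (BL) if $s_*=0$, and from the continuity of $F$ if $s_*>0$. Lemma 6.1, applied to $F_{\sigma_n}$, gives solutions of (C) in $H_\psi$ whose energies tend to infinity. ∎

## 7. Proof of Corollary C

**(i)** Let $u$ be a $\psi$-ground state and $\mathcal C$ an open chamber. The function $u$ is $C^1$ and vanishes on all mirrors. Since $G$ acts simply transitively on the chambers, we may define $\tilde u=\det(g)|u|$ on $g\mathcal C$.

Then $\tilde u\in H_\psi$ has the same values of $A$, $B$ and $Q$ as $u$. So it minimizes $J_0$ on $H_\psi$ and has $t(\tilde u)=1$. By (2.8), it solves (C).

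Both $\tilde u$ and $V\ge0$ are bounded, so $-\Delta\tilde u+C\tilde u\ge0$ in $\mathcal C$. The strong maximum principle gives $|u|>0$ in $\mathcal C$, and hence in every chamber.

**(ii)** Sign-changing solutions exist by Theorem A. Take a sequence $u_n$ of them whose energies tend to the infimum. By Theorem B and Lemma 2.4, after translations and along a subsequence, $u_n\to w\ne0$ in $H^1$. The function $w$ is a solution, and it remains to show that it changes sign.

By Lemma 2.2 and elliptic estimates, the $u_n$ are uniformly bounded and uniformly Lipschitz. So $u_n\to w$ uniformly. By (2.1), $V_n=I_\alpha*F(u_n)$ converges uniformly to $I_\alpha*F(w)$, which vanishes at infinity. Also $|f(u_n)|\le C_0|u_n|$ and $|f(w)|\le C_0|w|$ for some $C_0$.

Suppose $w$ has one sign. By evenness we may assume $w\ge0$, and then $w>0$ by the strong maximum principle. Choose $L$ such that $C_0V_n\le\frac12$ outside $B_L$ for large $n$. For large $n$ we also have $u_n>0$ in $B_L$. Testing the equation with the negative part $u_n^-$ gives $\|u_n^-\|^2\le\frac12\|u_n^-\|_2^2$. So $u_n\ge0$, a contradiction. ∎

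## References

[AT] S. Adachi, K. Tanaka, *Trudinger type inequalities in $\mathbb R^N$ and their best exponents*, Proc. Amer. Math. Soc. 128 (2000).

[BV] L. Battaglia, J. Van Schaftingen, *Existence of groundstates for a class of nonlinear Choquard equations in the plane*, Adv. Nonlinear Stud. 17 (2017).

[BeL] H. Berestycki, P.-L. Lions, *Nonlinear scalar field equations I*, Arch. Rational Mech. Anal. 82 (1983).

[CCW] O. Cabrera, S. Cingolani, T. Weth, *A new framework for Ljusternik–Schnirelmann theory and its application to planar Choquard equations*, arXiv:2502.18421.

[CDS] G. Cerami, G. Devillanova, S. Solimini, *Infinitely many bound states for some nonlinear scalar field equations*, Calc. Var. PDE 23 (2005).

[CCS] S. Cingolani, M. Clapp, S. Secchi, *Multiple solutions to a magnetic nonlinear Choquard equation*, arXiv:1109.1386.

[CGT] S. Cingolani, M. Gallo, K. Tanaka, *Multiple solutions for the nonlinear Choquard equation with even or odd nonlinearities*, Calc. Var. PDE 61 (2022), 68.

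[CS] M. Clapp, D. Salazar, *Positive and sign changing solutions to a nonlinear Choquard equation*, arXiv:1211.5769.

[GV] M. Ghimenti, J. Van Schaftingen, *Nodal solutions for the Choquard equation*, J. Funct. Anal. 271 (2016).

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer.

[LL] E. Lieb, M. Loss, *Analysis*, 2nd ed., Amer. Math. Soc., 2001.

[MV] V. Moroz, J. Van Schaftingen, *Existence of groundstates for a class of nonlinear Choquard equations*, Trans. Amer. Math. Soc. 367 (2015).

[Sz] A. Szulkin, *Ljusternik–Schnirelmann theory on $C^1$-manifolds*, Ann. Inst. H. Poincaré Anal. Non Linéaire 5 (1988).

[X] J. Xia, *Saddle solutions for the Choquard equation with a general nonlinearity*, arXiv:2105.12636.

[XW] J. Xia, Z.-Q. Wang, *Saddle solutions for the Choquard equation*, Calc. Var. PDE 58 (2019); Part II, Nonlinear Anal. 201 (2020).

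[XZZ] J. Xia, C. Zhang, X. Zhang, *Decay estimates for the sublinear Choquard equation and applications*, as cited in arXiv:2611.05138.
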